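\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eu}{\mathrm{e}}

\title{Linearly many colours suffice for $c$-strong colourings of
$(c-1)$-intersecting hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex-colouring of a hypergraph is $c$-strong if each edge $e$ receives at
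least $\min\{c,|e|\}$ colours. We prove that every $(c-1)$-intersecting
hypergraph has a $c$-strong colouring with at most $150c$ colours. This replaces
a fourfold exponential bound of Hendrey, Illingworth, Kam\v{c}ev and Tan by one of
the correct order. We also show that $2.001c$ colours do not always suffice when
$c$ is large, which rules out the value $2c-1$ suggested by Blais, Weinstein and
Yoshida. Finally, for hypergraphs excluding a sunflower with a small kernel, we
find the optimal exponent in the dependence of the $c$-strong chromatic number on
the links.
\end{abstract}

\section{Introduction}

Forcing the edges of a hypergraph to overlap can make it much easier to colour.
The first result of this kind is due to Erd\H{o}s and Lov\'asz~\cite{EL}: if every
two edges meet, then three colours are enough to avoid monochromatic edges of size
at least two. This paper concerns what happens when each edge is required to see
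many colours.

A colouring of the vertices of a hypergraph $\cH$ is \emph{$c$-strong} if every
edge $e$ sees at least $\min\{c,|e|\}$ colours, and $\chi(\cH,c)$ is the least
number of colours in such a colouring. We say that $\cH$ is
\emph{$t$-intersecting} if $|e\cap f|\ge t$ for all edges $e$ and $f$. Blais,
Weinstein and Yoshida~\cite{BWY} introduced $\chi(t,c)$, the supremum of
$\chi(\cH,c)$ over all $t$-intersecting $\cH$. They showed that it is infinite for
$t\le c-2$, and used a random colouring to prove $\chi(c,c)<\sqrt{c}\,\eu^c$. They
also proved $\chi(c-1,c)\ge 2c-1$ and $\chi(c,c)\ge 2c-2$, and asked whether these
two bounds are exact.

The case $t=c-1$ proved harder. Chung~\cite{Chung} and Colucci and
Gy\'arf\'as~\cite{CG} showed that $\chi(2,3)$ is finite, the latter finding its
value to be $5$. Alon~\cite{Alon} showed that uniformly random colourings fail
when $t=c-1$. Finiteness for every $c$ was established by Hendrey, Illingworth,
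Kam\v{c}ev and Tan~\cite{HIKT}. They report a bound of
$2^{2^{2^{2^{\mathrm{poly}(c)}}}}$, which to our knowledge has not been improved,
and they raise the following question.

\begin{problem}[{\cite[Problem 5.1]{HIKT}}]\label{prob:growth}
Does $\chi(c-1,c)$ grow at most exponentially, polynomially or linearly in $c$?
\end{problem}

Our main result gives the strongest of these answers.

\begin{theorem}\label{thm:linear}
For every $c\ge 2$ we have $\chi(c-1,c)\le 150(c-1)$.
\end{theorem}

As $\chi(t,c)$ is non-increasing in $t$, the same bound holds for all $t\ge c-1$.
In particular, it improves the exponential bound on $\chi(c,c)$. We have not
optimised the constant $150$, but our next result shows that it cannot be lowered
to $2$.

\begin{theorem}\label{thm:lower}
If $c$ is sufficiently large and $c\le t\le c^{5/4}$, then
\[
2c+\frac{c^2}{1000\,t}<\chi(t,c)\le 2c+\frac{750\,c^2}{t}.
\]
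In particular, $\chi(c-1,c)\ge\chi(c,c)>2.001c$.
\end{theorem}

Both questions of Blais, Weinstein and Yoshida above therefore have negative
answers.

In~\cite{HIKT}, finiteness is deduced from a more general theorem, which we also
sharpen. The \emph{link} of a vertex set $S$ is the hypergraph
$\cH_S=\{e\setminus S: S\subseteq e\in\cH\}$. Distinct sets $e_1,\dots,e_p$ form
a \emph{sunflower} with \emph{kernel} $A$ if $e_i\cap e_j=A$ whenever $i\ne j$.
Its \emph{petals} are the sets $e_i\setminus A$. Call a hypergraph
\emph{$(p,t)$-free} if it has no sunflower with $p$ petals whose kernel has fewer
than $t$ vertices. Thus $(2,t)$-free means $t$-intersecting. Let
$K(t,\ell,p,\chi)$ be the supremum of $\chi(\cH,t+\ell)$ over all $(p,t)$-free
$\cH$ with $\chi(\cH_S,\ell)\le\chi$ for every $t$-set $S$. The main theorem
of~\cite{HIKT} states that $K(t,\ell,p,\chi)$ is finite.

To describe its growth, define a \emph{$t$-cover} of a family $\cK$ to be a
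collection of $t$-sets such that every member of $\cK$ contains one of them. For
$k\ge t$, let $g_p(k,t)$ be the least $g$ such that every $(p,t)$-free $k$-uniform
family has a $t$-cover of size at most $g$.

\begin{theorem}\label{thm:general}
Let $t,\ell,\chi\ge1$ and $p\ge2$ be integers.
\begin{enumerate}
\item[\textup{(a)}] With $\Delta=(t+\ell)^2p$, we have
$K(t,\ell,p,\chi)\le 4\Delta^t\chi^{\Delta^t}$.
\item[\textup{(b)}] If $\ell\ge2$ and $t,\ell,p$ are fixed, then
$K(t,\ell,p,\chi)=\Theta\bigl(\chi^{\,g_p(t+\ell-2,\,t)}\bigr)$ as
$\chi\to\infty$.
\end{enumerate}
\end{theorem}

For $p=2$, part (b) identifies the exponent sought in~\cite[Problem 5.2]{HIKT}
with a parameter studied by Aharoni and Zerbib~\cite{AZ} in connection with Tuza's
conjecture. For $p\ge3$ and $\ell\ge 2$, it shows that the exponent of $\chi$ in
part (a) has to be at least exponential in $t$.

Section~\ref{sec:outline} describes the method and fixes notation.
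Theorems~\ref{thm:linear}, \ref{thm:lower} and~\ref{thm:general} are proved in
Sections~\ref{sec:linear}, \ref{sec:lower} and~\ref{sec:sunflower}, respectively.

\section{Proof outline and definitions}\label{sec:outline}

All hypergraphs are finite and are identified with their edge sets, and $V$
denotes the vertex set. A vertex has a \emph{private} colour if no other vertex
shares it. An edge $e$ is \emph{$c$-poor} in a colouring if it sees fewer than
$\min\{c,|e|\}$ colours. The \emph{product} of several colourings assigns to each
vertex the tuple of its colours. An edge that is $c$-poor in the product is
$c$-poor in every factor.

We write $V_r$ for the random subset of $V$ that contains each vertex
independently with probability $r$. Our argument compares two ways of measuring
how close $V_r$ comes to containing an edge.

\begin{definition}
For a non-empty family $\cA$ of subsets of $V$ and a set $X\subseteq V$, let
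$d(X,\cA)=\min_{A\in\cA}|A\setminus X|$. The \emph{deficit} and the
\emph{measure} of $\cA$ at density $r$ are
\[
D_r(\cA)=\E\,d(V_r,\cA)\qquad\text{and}\qquad
\mu_r(\cA)=\mathbb{P}\bigl(d(V_r,\cA)=0\bigr).
\]
We also write $\cA-X=\{A\setminus X:A\in\cA\}$.
\end{definition}

Note that $D_r(\cA)$ is non-increasing in $r$.

Let $\cH$ be $t$-intersecting, where $t=c-1$. We will give private colours to a
set $K$ of $O(t)$ vertices, the \emph{core}, and colour the rest at random with
$O(t)$ further colours. An edge with at least $t$ vertices in $K$ is then safe. An
edge with $t-j$ vertices in $K$ needs $j+1$ colours outside $K$, so we consider
the families
\[
\cH(K,j)=\{e\setminus K: e\in\cH,\ |e\cap K|\le t-j\},\qquad 1\le j\le t.
\]
A family with a large deficit has a very small measure
(Lemma~\ref{lem:measure}). As a result, the union bound of~\cite{BWY} succeeds
provided that each $\cH(K,j)$ has deficit at least $6j/5$. What matters here is
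that $6/5>1$.

Suppose instead that $\cH(K,j)$ has a small deficit. Two disjoint random sets can
then be completed to members of $\cH(K,j)$ by adding few vertices. These members
share at least $j$ vertices, so the two added sets overlap heavily. Moving one of
the added sets into $K$ therefore lowers the deficit of $\cH-K$ considerably
(Lemma~\ref{lem:overlap}). We choose $K$ to minimise a weighted sum of its size
and this deficit, so that no such move is available (Lemma~\ref{lem:core}).

Several ingredients have precedents. The proof of Lemma~\ref{lem:measure} is an
induction on coordinates in the manner of Talagrand~\cite{Tal}. Smallest
completions of a random set are akin to the fragments used by Alweiss, Lovett, Wu
and Zhang~\cite{ALWZ} and by Park and Pham~\cite{PP}. The extremal choice of $K$
is in the spirit of the spread approximations of Kupavskii and
Zakharov~\cite{KZ}.

\section{The proof of Theorem~\ref{thm:linear}}\label{sec:linear}

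We begin with the relation between deficit and measure, which needs no
intersection hypothesis.

\begin{lemma}[Large deficit gives small measure]\label{lem:measure}
Let $\rho,r\in(0,1)$ and $w>1$ satisfy $1-\rho+\rho w\le w^r$. Then every
non-empty family $\cA$ of subsets of $V$ satisfies
$\mu_\rho(\cA)\le w^{-D_r(\cA)}$.
\end{lemma}

\begin{proof}
We use induction on $|V|$. Both sides equal $1$ if $V=\emptyset$. Otherwise fix
$v\in V$, and consider the families $\cA_1=\cA-\{v\}$ and
$\cA_0=\{A\in\cA:v\notin A\}$ on $V\setminus\{v\}$. Let $a_i=D_r(\cA_i)$, with the
convention that the empty family has infinite deficit and zero measure. Since
$\cA_0\subseteq\cA_1$, the number $\delta=\min\{a_0-a_1,1\}$ lies in $[0,1]$.

If $v\in X$, then $d(X,\cA)=d(X\setminus\{v\},\cA_1)$. If $v\notin X$, then
$d(X,\cA)$ is at most both $d(X,\cA_0)$ and $d(X,\cA_1)+1$. Hence
\[
D_r(\cA)\le ra_1+(1-r)(a_1+\delta)=a_1+(1-r)\delta.
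\]
The concave function $y\mapsto y^r-(1-\rho+\rho y)$ is non-negative at $1$ and at
$w$, so it is non-negative at $w^\delta$. With the induction hypothesis, this
gives
\begin{align*}
\mu_\rho(\cA)&=\rho\,\mu_\rho(\cA_1)+(1-\rho)\mu_\rho(\cA_0)
\le w^{-a_1-\delta}\bigl(\rho w^\delta+1-\rho\bigr)\\
&\le w^{-a_1-(1-r)\delta}\le w^{-D_r(\cA)}.\qedhere
\end{align*}
\end{proof}

The intersection hypothesis enters through the next lemma.

\begin{lemma}[Completions overlap]\label{lem:overlap}
Let $\cA\subseteq\cB$ be non-empty families with $|A\cap B|\ge j$ for all
$A\in\cA$ and $B\in\cB$, and let $D=D_{1/6}(\cA)$. Then
\begin{enumerate}
\item[\textup{(i)}] $D_{1/5}(\cB)\ge j-\frac{6}{25}D$;
\item[\textup{(ii)}] there is a random set $T\subseteq V$ with $\E|T|=D$ and
$\E\,D_{1/5}(\cB-T)\le\frac{34}{25}D-j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $X\subseteq V$, fix $A_X\in\cA$ attaining $d(X,\cA)$, and put
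$T_X=A_X\setminus X$.

For (i), form disjoint sets $X$ and $Z$ by placing each vertex independently in
$X$ with probability $1/6$, in $Z$ with probability $1/5$, and otherwise in
neither. If $B\in\cB$ attains $d(Z,\cB)$, then
\[
j\le|A_X\cap B|\le|B\setminus Z|+|A_X\cap Z|=d(Z,\cB)+|T_X\cap Z|.
\]
Given $X$, each vertex outside $X$ lies in $Z$ with probability $6/25$. Taking
expectations proves (i).

For (ii), form disjoint sets $X$ and $Y$ in the same way, now with probability
$1/6$ each. Given either set, each vertex outside it lies in the other with
probability $1/5$. Thus $\E|T_X\cap Y|=\E|T_Y\cap X|=D/5$. Since $X$ and $Y$ are
disjoint,
\[
A_X\cap A_Y\subseteq(T_X\cap T_Y)\cup(T_X\cap Y)\cup(T_Y\cap X),
\]
and so $\E|T_X\cap T_Y|\ge j-2D/5$.

Now obtain $Z$ from $Y$ by adding each vertex of $X$ independently with
probability $1/5$. Conditional on $X$, the set $Z$ is distributed as $V_{1/5}$.
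As $A_Y\in\cB$ and $T_X\cap X=\emptyset$, we have
\[
d(Z,\cB-T_X)\le|A_Y\setminus(T_X\cup Z)|
=|T_Y|-|T_Y\cap T_X|-|T_Y\cap X\cap Z|.
\]
Taking expectations gives
\[
\E\,D_{1/5}(\cB-T_X)\le D-\Bigl(j-\frac{2D}{5}\Bigr)-\frac{D}{25}
=\frac{34}{25}D-j,
\]
so we may take $T=T_X$.
\end{proof}

We can now find a single core that works for all $j$ at once.

\begin{lemma}[Finding the core]\label{lem:core}
For every non-empty $t$-intersecting hypergraph $\cH$ there is a set $K$ of at
most $18t$ vertices such that $D_{1/6}(\cH(K,j))\ge 6j/5$ whenever $1\le j\le t$
and $\cH(K,j)$ is non-empty.
\end{lemma}

\begin{proof}
If $D_{1/6}(\cH)\ge 6t/5$, take $K=\emptyset$. Otherwise choose $K\subseteq V$ to
minimise
\[
\Phi(K)=|K|+15\,D_{1/5}(\cH-K).
\]
Then $|K|\le\Phi(K)\le\Phi(\emptyset)\le15\,D_{1/6}(\cH)<18t$.

Suppose that $\cA=\cH(K,j)$ is non-empty, and let $\cB=\cH-K$ and
$D=D_{1/6}(\cA)$. An edge with at most $t-j$ vertices in $K$ meets every edge in
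at least $j$ vertices outside $K$. So Lemma~\ref{lem:overlap} applies, and with
the minimality of $K$ it yields
\[
|K|+15\Bigl(j-\frac{6}{25}D\Bigr)\le\Phi(K)\le\E\,\Phi(K\cup T)
\le|K|+D+15\Bigl(\frac{34}{25}D-j\Bigr).
\]
This rearranges to $30j\le25D$.
\end{proof}

It remains to colour the vertices outside the core.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $t=c-1$, let $\cH$ be a non-empty $t$-intersecting hypergraph, and take $K$
from Lemma~\ref{lem:core}. Give the vertices of $K$ private colours. Colour the
other vertices independently and uniformly from a new palette of $N=132t$ colours.
At most $150t$ colours are used.

An edge with at least $t$ vertices in $K$ is either contained in $K$, and hence
rainbow, or sees at least $t+1$ colours. So a $c$-poor edge $e$ has
$|e\cap K|=t-j$ for some $1\le j\le t$. Then $e\setminus K$ is a member of
$\cH(K,j)$ that lies in the union of $j$ of the $N$ random colour classes. The
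probability that some edge is $c$-poor is therefore at most
\begin{equation}\label{eq:union}
\sum_{j=1}^t\binom Nj\,\mu_{j/N}\bigl(\cH(K,j)\bigr).
\end{equation}

Fix $j$ with $\cH(K,j)\ne\emptyset$. Put $x=N/j\ge132$, $\rho=1/x$ and
$w=4x/3\ge176$. Since $(7/3)^6<176$, we have $1-\rho+\rho w\le7/3\le w^{1/6}$.
Since $(14/5)^5<176$, we have $w^{6/5}\ge 14w/5=56x/15$.
Lemmas~\ref{lem:measure} and~\ref{lem:core} now give
\[
\mu_{j/N}\bigl(\cH(K,j)\bigr)\le w^{-6j/5}\le\Bigl(\frac{15}{56x}\Bigr)^j.
\]
Also $\binom Nj\le \eu^{-1}(\eu x)^j$, because $j!\ge\eu(j/\eu)^j$. As
$15\eu/56<0.73$, the sum~\eqref{eq:union} is at most
\[
\frac1\eu\sum_{j\ge1}0.73^j=\frac{73}{27\eu}<1.
\]
Hence some outcome is a $c$-strong colouring.
\end{proof}

\section{Hypergraphs needing more than $2c$ colours}\label{sec:lower}

The lower bounds in~\cite{BWY} come from complete hypergraphs, whose edges are the
sets containing a clear majority of $V$. A balanced colouring deals with such a
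hypergraph efficiently. We instead take majorities in a long list of random
subsets, arranged so that the edges still intersect, and show that no colouring is
balanced on all of them.

For $e,Z\subseteq V$, let $b(e,Z)=|e\cap Z|-|Z\setminus e|$. Given
$Z_0,\dots,Z_M\subseteq V$, let $\cH(Z_0,\dots,Z_M)$ consist of the sets $e$ for
which some index $i$ satisfies
\begin{equation}\label{eq:edge}
b(e,Z_i)\ge3t\qquad\text{and}\qquad b(e,Z_h)\ge-t\ \text{ for all }h<i.
\end{equation}

\begin{lemma}\label{lem:list}
The hypergraph $\cH(Z_0,\dots,Z_M)$ is $t$-intersecting, and all its edges have at
least $3t$ vertices.
\end{lemma}

\begin{proof}
The second claim holds because $|e|\ge b(e,Z_i)$. If $e$ and $f$
satisfy~\eqref{eq:edge} with indices $i\le i'$ respectively, then
\[
2t\le b(e,Z_i)+b(f,Z_i)=2|e\cap f\cap Z_i|-2|Z_i\setminus(e\cup f)|
\le2|e\cap f|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:lower}]
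Asymptotic notation refers to $c\to\infty$ and is uniform over
$c\le t\le c^{5/4}$. Set
\[
k=\Bigl\lceil\frac{400t^2}{c^2}\Bigr\rceil,\qquad n=2ck,\qquad
u=\Bigl\lceil\frac{c^2}{1000t}\Bigr\rceil+2,\qquad N=2c-2+u,
\]
and $M=\lceil n\log_2N\rceil+1$. Then $M$ is at most polynomial in $c$, and
\begin{equation}\label{eq:params}
u\le\frac{c}{900},\qquad 2uk\le(0.802+o(1))t,\qquad n\le\frac{802t^2}{c},\qquad
\frac nu=O\Bigl(\frac{t^3}{c^3}\Bigr)=o(t).
\end{equation}
Let $|V|=n$ and $Z_0=V$, and let $Z_1,\dots,Z_M$ be independent uniformly random
subsets of $V$. We will show that any fixed colouring $V\to[N]$ is $c$-strong for
$\cH=\cH(Z_0,\dots,Z_M)$ with probability at most $2^{-M}$. As $N^n2^{-M}<1$,
Lemma~\ref{lem:list} then gives $\chi(t,c)>N\ge2c+c^2/(1000t)$.

Let the colour classes be $W_1,\dots,W_N$, in non-increasing order of size, and
let $W=W_1\cup\dots\cup W_{c-1}$. If $b(W,V)\ge3t$, then $W$ is a $c$-poor edge
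and we are done. Otherwise $|V\setminus W|>ck-3t/2$, and so
\begin{equation}\label{eq:median}
|W_c|\ge\frac{ck-3t/2}{c+u}\ge0.99k\ge\Bigl(\frac{19t}{c}\Bigr)^2.
\end{equation}

\emph{Pairing the classes.} Let $m=c-1-u$. For $s\in[m]$, put $B_s=W_{u+2s}$ and
choose $A_s\subseteq W_{u+2s-1}$ with $|A_s|=|B_s|$. Let $R$ be the set of
vertices lying in none of $W_1,\dots,W_u$ and in no $A_s$ or $B_s$. It consists of
the $2u$ smallest classes, which together have at most $2un/N\le2uk$ vertices, and
of
\[
\sum_{s=1}^m\bigl(|W_{u+2s-1}|-|W_{u+2s}|\bigr)\le|W_{u+1}|\le n/u
\]
further vertices. By~\eqref{eq:params}, $|R|\le0.9t$.

For $\sigma\in\{-1,1\}^m$, let $e_\sigma$ be the union of $W_1,\dots,W_u$ and one
class for each $s\in[m]$, namely $W_{u+2s-1}$ if $\sigma_s=1$ and $W_{u+2s}$ if
$\sigma_s=-1$. Then $e_\sigma$ sees at most $c-1$ colours. Writing
$y_s(Z)=|Z\cap A_s|-|Z\cap B_s|$, we have
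\begin{equation}\label{eq:bias}
b(e_\sigma,Z)\ge\sum_{s=1}^m\sigma_sy_s(Z)-0.9t\qquad\text{for every }
Z\subseteq V.
\end{equation}

\emph{One trial.} Fix $i\in[M]$ and condition on any values of
$Z_1,\dots,Z_{i-1}$. Reveal $Z_i$, and let $\sigma_s$ be the sign of $y_s(Z_i)$,
decided by a fair coin if $y_s(Z_i)=0$. The variables $y_s(Z_i)$ are independent
and symmetric, so $\sigma$ is uniform on $\{-1,1\}^m$.

For $h<i$ we have $\sum_sy_s(Z_h)^2\le\sum_s|B_s|^2\le n^2/u$. By Hoeffding's
inequality,
\[
\mathbb{P}\Bigl(\sum_s\sigma_sy_s(Z_h)<-0.1t\Bigr)
\le\exp\Bigl(-\frac{t^2u}{200n^2}\Bigr)=\exp\bigl(-\Omega(c^4/t^3)\bigr)
\le\exp\bigl(-\Omega(c^{1/4})\bigr).
\]
So by~\eqref{eq:bias} and a union bound, with probability $1-o(1)$ we have
$b(e_\sigma,Z_h)\ge-t$ for all $h<i$.

Next consider $\sum_s\sigma_sy_s(Z_i)=\sum_s|y_s(Z_i)|$. If $|B_s|=a$, then
$y_s(Z_i)+a$ has distribution $\mathrm{Bin}(2a,1/2)$, and hence
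$\E|y_s(Z_i)|=a\binom{2a}{a}4^{-a}\ge\sqrt a/2$. For $s\le(c-u)/2$ we have
$|B_s|\ge|W_c|$. Thus, by~\eqref{eq:median}, the sum has mean at least
$0.49c\cdot9.5t/c>4.5t$. Its variance is at most $\sum_s|B_s|/2\le n=o(t^2)$. By
Chebyshev's inequality it is at least $3.9t$ with probability $1-o(1)$, and then
$b(e_\sigma,Z_i)\ge3t$ by~\eqref{eq:bias}.

Let $E_i$ be the event that some $e_\sigma$ satisfies~\eqref{eq:edge} with index
$i$. It is determined by $Z_1,\dots,Z_i$, and we have shown that it has
probability at least $1/2$ conditional on any $Z_1,\dots,Z_{i-1}$. So the
probability that none of $E_1,\dots,E_M$ occurs is at most $2^{-M}$. If one does
occur, then $\cH$ has a $c$-poor edge.
\end{proof}

For $t\le5c$, the upper bound follows from Theorem~\ref{thm:linear}. For larger
$t$ we claim no novelty. It is the random colouring of~\cite{BWY} combined with
the classical estimate $\mu_\rho(\cH)\le(\rho/(1-\rho))^t$ from Frankl's random
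walk method~\cite{Frankl}; see also~\cite{Alon} for this range. We include the
short calculation.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:lower} for $t\ge5c$]
Let $m=c-1$, $u=\lceil4c^2/t\rceil\le m$, $N=2m+u$ and $\rho=m/N$. If $\cH$ is
$t$-intersecting, then $d(X,\cH)+d(V\setminus X,\cH)\ge t$ for all $X$, so
$D_{1/2}(\cH)\ge t/2$. Lemma~\ref{lem:measure} with $r=1/2$ and
$w=((1-\rho)/\rho)^2$ gives
\[
\mu_\rho(\cH)\le(1+u/m)^{-t}\le2^{-ut/m}\le2^{-4c}.
\]
There are at most $2^N\le2^{3c}$ sets of $m$ colours, so a uniformly random
$N$-colouring is $c$-strong with positive probability. Finally,
$N\le2c+4c^2/t$.
\end{proof}

\section{The $(t+\ell)$-strong chromatic number of sunflower-free hypergraphs}
\label{sec:sunflower}

Throughout this section $c=t+\ell$. Both upper bounds in
Theorem~\ref{thm:general} use the links in the same way as~\cite{HIKT}, which we
record as follows.

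\begin{remark}\label{rem:links}
Let $\cS$ be a family of $t$-sets with $\chi(\cH_S,\ell)\le\chi$ for all
$S\in\cS$. Suppose that, in some colouring with $C$ colours, all vertices of
$\bigcup\cS$ have private colours and every $c$-poor edge contains a member of
$\cS$. Then $\chi(\cH,c)\le C\chi^{|\cS|}$. Indeed, extend an $\ell$-strong
$\chi$-colouring of each $\cH_S$ to $V$, and take the product of these with the
given colouring. An edge $e\supseteq S$ then sees $t$ colours on $S$ and at least
$\min\{\ell,|e|-t\}$ others.
\end{remark}

For part (a) we order the vertices and colour by intervals. A \emph{$d$-interval}
is a non-empty union of at most $d$ intervals of $[n]$. We need the following
theorem, which is usually stated for closed intervals of the real line. The
discrete form follows by rounding the piercing points down.

\begin{theorem}[Kaiser~\cite{Kaiser}]\label{thm:kaiser}
If a family of $d$-intervals has no $p$ pairwise disjoint members, then some set
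of at most $(d^2-d+1)(p-1)$ points meets all its members.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
Let $\cH$ be $(p,t)$-free, with $V=[n]$ and $\chi(\cH_S,\ell)\le\chi$ for all
$t$-sets $S$. For a set $A$ of fewer than $t$ vertices, let $\cI_A$ be the family
of $(c-1)$-intervals that contain $e\setminus A$ for some edge $e\supsetneq A$.
Any $p$ pairwise disjoint members of $\cI_A$ would give a sunflower in $\cH$ with
$p$ petals and kernel $A$. So by Theorem~\ref{thm:kaiser}, some set $P_A$ of at
most $\Delta$ vertices meets every member of $\cI_A$.

Let $\cS_0=\{\emptyset\}$ and, for $0\le i<t$, let
\[
\cS_{i+1}=\{A\cup\{v\}:A\in\cS_i,\ v\in P_A\setminus A\}.
\]
Then $|\cS_i|\le\Delta^i$. Let $P$ be the union of the sets $P_A$ over
$A\in\cS_0\cup\dots\cup\cS_{t-1}$, so that
$|P|\le\Delta+\dots+\Delta^t<2\Delta^t$. Give each vertex of $P$ a private colour,
and give each maximal interval of $V\setminus P$ one new colour. This uses at most
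$2|P|+1\le4\Delta^t$ colours, and every colour class is an interval.

Let $e$ be a $c$-poor edge, and suppose that $e$ contains some $A\in\cS_i$ with
$i<t$, as it does for $i=0$. The set $A\subseteq P$ is rainbow, so $e\ne A$. The
union of the colour classes meeting $e\setminus A$ therefore belongs to $\cI_A$,
and so contains some $v\in P_A$. Since $v$ has a private colour,
$v\in e\setminus A$. Thus $e$ contains a member of $\cS_{i+1}$. By induction $e$
contains a member of $\cS_t$, and Remark~\ref{rem:links} completes the proof.
\end{proof}

Before turning to part (b), we note that
\begin{equation}\label{eq:g}
(p-1)^t\le g_p(k,t)\le\bigl(k(p-1)\bigr)^t.
\end{equation}
For the lower bound, take the complete $t$-partite $t$-uniform hypergraph with
parts of size $p-1$, and enlarge each edge with its own $k-t$ new vertices. For
the upper bound, if $|A|<t$ then the link of $A$ has no $p$ pairwise disjoint
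edges, so some $k(p-1)$ vertices meet all its edges. Branching as above then
produces a $t$-cover.

In the next two proofs, $k=c-2\ge t$ and $g=g_p(k,t)$. The first takes from
\cite[Lemma 3.4 and Theorem 4.4]{HIKT} the idea of discarding the edges that meet
many petals of a sunflower.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:general}(b)]
Let $\cH$ be $(p,t)$-free with $\chi(\cH_S,\ell)\le\chi$ for all $t$-sets $S$, and
let $m=2pc$. By part (a) with parameters $(c-1,1,m,1)$, every $(m,c-1)$-free
hypergraph has a $c$-strong colouring with $C_0=4(c^2m)^{c-1}$ colours.

We choose sunflowers in $\cH$ one at a time, in $g+1$ rounds. Let $U_r$ be the
union of the kernels chosen in the first $r$ rounds, with $U_0=\emptyset$. In
round $r$, consider in turn each family $\cS$ of at most $g$ subsets of $U_{r-1}$
of size $t$, including the empty family. Let $\cH'$ consist of the edges that
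contain no member of $\cS$ and meet fewer than $c$ petals of each sunflower chosen
so far. If $\cH'$ contains a sunflower with $m$ petals and a kernel of size at
most $k$, choose one. Otherwise, halt. The number of sunflowers chosen is at most
some $L=L(t,\ell,p)$, and each kernel has at least $t$ vertices because $m\ge p$.

Suppose that the process halts at $\cS$, so that $\cH'$ is $(m,c-1)$-free. Take
the product of the following colourings of $V$:
\begin{itemize}
\item a $C_0$-colouring that is $c$-strong for $\cH'$;
\item for each chosen sunflower, the $(m+1)$-colouring recording which petal, if
any, contains a vertex;
\item a $(tg+1)$-colouring in which the vertices of $\bigcup\cS$ have private
colours.
\end{itemize}
Every $c$-poor edge in the product contains a member of $\cS$. So
Remark~\ref{rem:links} gives $\chi(\cH,c)\le C_0(m+1)^L(tg+1)\chi^g$, as required.

Now suppose for a contradiction that all rounds are completed, and let $\cK$ be
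the family of chosen kernels. We claim that $\cK$ has no $t$-cover $\cS$ of size
at most $g$. Given such a cover, let $\cS_r$ consist of its members contained in
$U_r$. In round $r$ we considered $\cS_{r-1}$ and chose a kernel containing none
of its members. That kernel contains a member of $\cS$, which must lie in
$\cS_r\setminus\cS_{r-1}$. Hence $|\cS|\ge g+1$, and the claim follows.

Enlarge each member of $\cK$ to size $k$ using its own new vertices. This
preserves pairwise intersections. It also preserves the least size of a $t$-cover,
since a $t$-set using a new vertex covers only one member and may be replaced by a
$t$-subset of the original kernel. By the definition of $g$, some
$A_1,\dots,A_p\in\cK$ therefore form a sunflower whose kernel $A$ has fewer than
$t$ vertices. Let $A_s$ be the kernel of the chosen sunflower $\cF_s$, and number
these so that $\cF_1,\dots,\cF_p$ were chosen in this order.

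For $s=p,p-1,\dots,1$, pick $e_s\in\cF_s$ whose petal avoids $A_1,\dots,A_p$ and
$e_{s+1},\dots,e_p$. This is possible because each of $e_{s+1},\dots,e_p$ meets
fewer than $c$ petals of $\cF_s$, so at most $pk+(p-1)(c-1)<m$ petals are ruled
out. For $s<s'$ we get $e_s\cap e_{s'}=A_s\cap e_{s'}=A_s\cap A_{s'}=A$. Thus
$e_1,\dots,e_p$ form a sunflower with kernel $A$, although $\cH$ is $(p,t)$-free.
\end{proof}

The matching construction develops that of \cite[Theorem 4.2]{HIKT}. We allow an
arbitrary family of kernels, and we replace the full product space used there by a
Reed--Solomon code.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:general}(b)]
Fix a $(p,t)$-free $k$-uniform family $\cK$, on a set $U$, whose smallest
$t$-cover has size $g$. For large $\chi$, Bertrand's postulate provides a prime
$q$ with $\chi/3\le q\le\chi-|U|$ and $q\ge\binom{|U|}{t}$. Assign distinct
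elements $\alpha_S\in\mathbb{F}_q$ to the $t$-subsets $S$ of $U$. Let $B$ be the
set of the $q^g$ polynomials over $\mathbb{F}_q$ of degree less than $g$. Define
$\cH$ on the disjoint union of $U$ and $B$ to have as edges all sets
$A\cup\{f,f'\}$ such that $A\in\cK$, $f,f'\in B$, and
$f(\alpha_S)\ne f'(\alpha_S)$ for every $t$-set $S\subseteq A$.

Suppose that $p$ edges form a sunflower with a kernel of size less than $t$. Their
traces on $U$ have size $k\ge t$, so they are distinct and form such a sunflower
in $\cK$. Hence $\cH$ is $(p,t)$-free.

Next let $S$ be any $t$-set of vertices, and give the vertices of $U\setminus S$
private colours. If $S\subseteq U$, give each $f\in B$ the colour $f(\alpha_S)$.
Otherwise each edge of $\cH_S$ has at most one vertex in $B$, and we use a single
new colour on $B\setminus S$. In both cases every edge of $\cH_S$ is rainbow, so
$\chi(\cH_S,\ell)\le q+|U|\le\chi$.

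Finally, distinct $f,f'\in B$ agree at $\alpha_S$ for at most $g-1$ sets $S$.
These sets do not form a $t$-cover of $\cK$, so $f$ and $f'$ lie in a common edge.
Edges have exactly $c$ vertices, so $B$ is rainbow in every $c$-strong colouring.
Thus $\chi(\cH,c)\ge q^g\ge(\chi/3)^g$.
\end{proof}

When $\ell=2$, the exponent $g_p(t,t)$ is the largest size of a $t$-uniform family
containing no sunflower with $p$ petals. This is exactly the quantity in the
sunflower problem of Erd\H{o}s and Rado.

When $p=2$, the exponent is the number called $x_{t,\ell}$
in~\cite[Problem 5.2]{HIKT}. For fixed $t$, that paper places it between
$\Omega(1)$ and $O(\ell^t)$. We can now show that the upper estimate is nearly
right.

\begin{corollary}\label{cor:x}
For $t\ge1$ and $\ell\ge2$ we have $x_{t,\ell}=g_2(t+\ell-2,t)$. In particular,
$x_{1,\ell}=\ell-1$, $x_{t,3}=\lceil(t+2)/2\rceil$ and $x_{2,4}=4$. For fixed $t$
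we have $x_{t,\ell}=\Omega\bigl((\ell/\log\ell)^t\bigr)$.
\end{corollary}

\begin{proof}
The formula is Theorem~\ref{thm:general}(b). We have $g_2(k,1)=k$
by~\eqref{eq:g} and the complete $k$-uniform hypergraph on $2k-1$ vertices.
Aharoni and Zerbib~\cite{AZ} proved that $g_2(k,k-1)=\lceil(k+1)/2\rceil$ and
$g_2(4,2)=4$.

For the last claim, let $k$ be large, $n=\lfloor k^2/(24t\ln k)\rfloor$ and
$\lambda=k^2/n\ge24t\ln k$. Choose $k^t$ independent uniformly random $k$-subsets
of $[n]$. By Chernoff's bounds, two given sets share fewer than $t$ vertices with
probability at most $\eu^{-\lambda/8}\le k^{-3t}$, and a given $t$-set lies in
more than $2\lambda^t$ of the sets with probability at most
$\eu^{-\lambda^t/3}\le k^{-8t}$. There are at most $k^{2t}$ events of each kind,
so some outcome avoids them all. This family is $t$-intersecting, and each of its
$t$-covers has size at least $k^t/(2\lambda^t)=\Omega((k/\log k)^t)$.
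\end{proof}

\section{Open problems}

Theorems~\ref{thm:linear} and~\ref{thm:lower} settle
Problem~\ref{prob:growth}, but they leave a wide gap between the constants. We do
not expect either constant to be close to the truth.

\begin{problem}
Does $\chi(c-1,c)/c$ converge as $c\to\infty$? If so, where in $[2.001,150]$ does
the limit lie?
\end{problem}

The value $2c-1$ is correct for $c\le3$, and it would be interesting to find the
first $c$ for which it fails. Our construction works only when $c$ is very large.

The restriction $t\le c^{5/4}$ in Theorem~\ref{thm:lower} is needed only for the
lower bound, which suggests a second question.

\begin{problem}
Is $\chi(t,c)-2c=\Theta(c^2/t)$ whenever $c\le t=o(c^2)$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AZ} R.~Aharoni and S.~Zerbib, A generalization of Tuza's conjecture,
\emph{J. Graph Theory} 94 (2020), 445--462.

\bibitem{Alon} N.~Alon, note on strong colourings of intersecting hypergraphs
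(2013), cited here as reported in~\cite{HIKT}.

\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang, Improved bounds for the
sunflower lemma, \emph{Ann. of Math.} 194 (2021), 795--815.

\bibitem{BWY} E.~Blais, A.~Weinstein and Y.~Yoshida, Semi-strong colouring of
intersecting hypergraphs, \emph{Combin. Probab. Comput.} 23 (2014), 1--7.

\bibitem{Chung} P.~N.~Chung, On the $c$-strong chromatic number of
$t$-intersecting hypergraphs, \emph{Discrete Math.} 313 (2013), 1063--1069.

\bibitem{CG} L.~Colucci and A.~Gy\'arf\'as, Coloring 2-intersecting hypergraphs,
\emph{Electron. J. Combin.} 20(3) (2013), P37.

\bibitem{EL} P.~Erd\H{o}s and L.~Lov\'asz, Problems and results on 3-chromatic
hypergraphs and some related questions, in \emph{Infinite and Finite Sets},
North-Holland, 1975, 609--627.

\bibitem{Frankl} P.~Frankl, The shifting technique in extremal set theory, in
\emph{Surveys in Combinatorics 1987}, Cambridge Univ. Press, 1987, 81--110.

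\bibitem{HIKT} K.~Hendrey, F.~Illingworth, N.~Kam\v{c}ev and J.~Tan, When
$t$-intersecting hypergraphs admit bounded $c$-strong colourings,
arXiv:2406.13402 (2024).

\bibitem{Kaiser} T.~Kaiser, Transversals of $d$-intervals,
\emph{Discrete Comput. Geom.} 18 (1997), 195--203.

\bibitem{KZ} A.~Kupavskii and D.~Zakharov, Spread approximations for forbidden
intersections problems, \emph{Adv. Math.} 445 (2024), 109653.

\bibitem{PP} J.~Park and H.~T.~Pham, A proof of the Kahn--Kalai conjecture,
\emph{J. Amer. Math. Soc.} 37 (2024), 235--243.

\bibitem{Tal} M.~Talagrand, Concentration of measure and isoperimetric
inequalities in product spaces, \emph{Publ. Math. IH\'ES} 81 (1995), 73--205.

\end{thebibliography}
\end{document}
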